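\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,times,xspace}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\SubMP}{\textsc{Sub-MP}\xspace}
\newcommand{\SymSubMP}{\textsc{Sym-Sub-MP}\xspace}
\newcommand{\Rel}{\textsc{SubMP-Rel}\xspace}

\begin{document}
\title{A Short Proof of the Rounding Theorem\\
for Submodular Multiway Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The approximation algorithms of Chekuri and Ene for \textsc{Submodular
Multiway Partition} (\SubMP) rest on one inequality, which bounds the
cost of the elements that threshold rounding leaves unallocated. They
proved it by a long induction. Ene, Vondr\'ak and Wu later gave a
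shorter proof, based on uncrossing and the convexity of the Lov\'asz
extension. We give a simpler proof still. Subtract from the objective a
modular function so that the remainder is non-negative and vanishes on
every unallocated set. For the modular part the inequality is an
identity, and for the remainder it is the union bound. The same step
gives short analyses of the following two known guarantees for $k$
terminals.
\begin{itemize}
\item The ratio $1.5-1/k$ for symmetric functions, whose proof is
  omitted from the May 2011 version of Chekuri and Ene's paper.
\item The ratio $2-2/k$ of Ene, Vondr\'ak and Wu for general
  functions, which includes Chekuri and Ene's ratio of $2$.
\end{itemize}
\end{abstract}

\section{Introduction}
This paper simplifies the analysis of the rounding algorithms for the
problem below.

\medskip\noindent
\textsc{Submodular Multiway Partition} (\SubMP). The input consists of
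a set $V$ of $n$ elements, distinct terminals $s_1,\dots,s_k\in V$ with
$k\ge2$, and a value oracle for a submodular\footnote{That is,
$f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y\subseteq V$. We call
a function \emph{modular} if it has the form
$S\mapsto a+\sum_{v\in S}w(v)$ with $a\in\mathbb R$ and
$w\in\mathbb R^V$. A modular function satisfies the submodular
inequality with equality.} function $f:2^V\to\mathbb R_+$. A partition
$(P_1,\dots,P_k)$ of $V$ is feasible if $s_i\in P_i$ for every $i$. We
seek a feasible partition of least cost $\sum_i f(P_i)$. The case in
which $f$ is symmetric, meaning $f(S)=f(V-S)$ for all $S$, is called
\SymSubMP.

\medskip\noindent
\textbf{Motivation and Related Problems:} Zhao, Nagamochi and Ibaraki
\cite{ZNI} introduced \SubMP as a common framework for multiway cut
problems in graphs, hypergraphs and node-weighted graphs, and gave a
$(k-1)$-approximation. Chekuri and Ene \cite{CE} obtained the first
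constant ratio. Their algorithms take a few lines to state, but the
analysis depends on a theorem whose proof occupies the longest section
of their paper. Our aim is a proof of that theorem that is about as
short as the algorithms.

\medskip\noindent
\textbf{The convex relaxation.} The Lov\'asz extension of $f$ is
$\hat f(\by)=\int_0^1 f(\{v: y(v)\ge\theta\})\,d\theta$ for
$\by\in[0,1]^V$. Writing $\bx_i=(x(v,i))_{v\in V}$, the relaxation of
\cite{CEalloc} is
\begin{center}
\fbox{\begin{minipage}{0.62\linewidth}
\centering\Rel
\begin{align*}
\text{minimize}\quad & F(\bx)=\textstyle\sum_{i=1}^k\hat f(\bx_i)\\
\text{subject to}\quad & \textstyle\sum_{i=1}^k x(v,i)=1
   &&\text{for all } v,\\
& x(s_i,i)=1 &&\text{for all } i,\\
& x(v,i)\ge0 &&\text{for all } v,i.
\end{align*}
\end{minipage}}
\end{center}
Its optimum is a lower bound on the cost of any feasible partition. It
can be solved in time polynomial in $n$ and the bit length of the
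values of $f$ \cite{CEalloc}. This is the only result that we use
without proof, and it is needed only for the running times in the next
two theorems.

\begin{theorem}[Chekuri and Ene \cite{CE}]\label{thm:sym}
\SymSubMP can be approximated in polynomial time within a factor of
$1.5-1/k$.
\end{theorem}

\begin{theorem}[Ene, Vondr\'ak and Wu \cite{EVW}; factor $2$ in
\cite{CE}]\label{thm:gen}
\SubMP can be approximated in polynomial time within a factor of
$2-2/k$.
\end{theorem}

\subsection{Overview of the rounding and the main theorem}
Fix a feasible solution $\bx$ to \Rel, and put
$\alpha(v)=\max_i x(v,i)$. A threshold $\theta\in[0,1]$ determines the
sets
\[
A(i,\theta)=\{v: x(v,i)\ge\theta\},\qquad
A(\theta)=\bigcup_{i=1}^k A(i,\theta),\qquad
U(\theta)=V-A(\theta).
\]
Threshold rounding offers $A(i,\theta)$ to terminal $i$. The difficulty
is to pay for the unallocated set $U(\theta)=\{v:\alpha(v)<\theta\}$.
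The main theorem of Chekuri and Ene does this. We state it in its
strongest form, which is Theorem~4.1 of \cite{CE}.

\begin{theorem}\label{thm:main}
Let $f:2^V\to\mathbb R$ be submodular and let $\bx$ be feasible for
\Rel. For every $\delta\in[1/2,1]$,
\[
\sum_{i=1}^k\int_0^\delta f(A(i,\theta))\,d\theta\ \ge\
(k\delta-\delta-1)f(\emptyset)
+\int_0^\delta f(A(\theta))\,d\theta+\int_0^1 f(U(\theta))\,d\theta .
\]
\end{theorem}

\begin{remark}
Theorem~1.5 of \cite{CE} is the same inequality for $f\ge0$, without
the term in $f(\emptyset)$. That form follows whenever
$f(\emptyset)=0$ or $(k-1)\delta\ge1$, and in particular for all
$k\ge3$. For $k=2$ and $\delta<1$ the term cannot be dropped in
general, as $f\equiv1$ shows.
\end{remark}

Our proof rests on two observations. The inequality is linear in $f$
and holds with equality for modular functions, so we are free to
subtract any modular function from $f$. Also, the sets $U(\theta)$ form
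a chain under inclusion, so one subtraction can make all of them cost
nothing. The following classical fact supplies the function to
subtract. We prove it in Section~\ref{sec:split}.

\begin{lemma}[Edmonds \cite{Edmonds}]\label{lem:split}
Let $f:2^V\to\mathbb R$ be submodular and let $\mathcal C$ be a chain
of subsets of $V$. Then $f=m+g$, where $m$ is modular and
\begin{enumerate}
\item[(i)] $g\ge0$, and $g$ vanishes on $\emptyset$, on $V$ and on
  every set in $\mathcal C$;
\item[(ii)] $g(S_1\cup\dots\cup S_r)\le g(S_1)+\dots+g(S_r)$ for all
  $S_1,\dots,S_r\subseteq V$.
\end{enumerate}
\end{lemma}

The complete proof of Theorem~\ref{thm:main} is in
Section~\ref{sec:main}, which does not depend on
Sections~\ref{sec:sym} and~\ref{sec:gen}. Those two sections derive the
approximation ratios directly from Lemma~\ref{lem:split}. They use the
fact that the modular part charges every solution, integral or
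fractional, the same amount. Indeed, by (i) we have
$m(S)=f(\emptyset)+\sum_{v\in S}w(v)$ with
$\sum_{v\in V}w(v)=f(V)-f(\emptyset)$, and every element is allocated
to total extent one. Hence, for any partition $(P_1,\dots,P_k)$ and
with $c=f(V)+(k-1)f(\emptyset)$,
\begin{equation}\label{eq:shift}
\sum_{i=1}^k f(P_i)=c+\sum_{i=1}^k g(P_i)
\qquad\text{and}\qquad
F(\bx)=c+\sum_{i=1}^k\int_0^1 g(A(i,\theta))\,d\theta .
\end{equation}

\subsection{Discussion and earlier work}
The original proof of Theorem~\ref{thm:main} inserts the elements one
at a time in increasing order of $\alpha$. It bounds the change in the
left-hand side by two separate charging lemmas, and then collapses the
resulting double sums \cite[Section~4]{CE}.

The closest work to ours, and the simplest earlier proof that we know,
is due to Ene, Vondr\'ak and Wu \cite[Lemmas~2.5 and~2.6]{EVW}. They
uncross the sets $A(i,\theta)$ in sequence and keep the $k-1$
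intersections that arise. They identify these as level sets of the
vectors $\by_i=(\bx_1\vee\dots\vee\bx_i)\wedge\bx_{i+1}$, and show that
$\sum_i\by_i=\mathbf 1-\alpha$. They then apply the convexity and
homogeneity of $\hat f$, and finally check that the intersections are
empty above $\delta$. Our proof has no auxiliary sets or vectors to
track, since after the subtraction every intersection term is
non-negative and can be discarded. It also does not use Lov\'asz's
theorem \cite{Lovasz} that $\hat f$ is convex. The usual proof of that
theorem needs both the feasibility and the optimality of Edmonds'
greedy vector, whereas Lemma~\ref{lem:split} needs only feasibility.
The saving is larger for the ratio $2-2/k$, where \cite{EVW} requires
a second round of uncrossing and a weighted combination of two
inequalities.

The ingredients of our argument are old. Splitting a modular function
off a submodular one is standard (see, for example,
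\cite{Cunningham}), and analyzing the two parts of an objective
separately is in the spirit of the local ratio method \cite{BE}. The
weights that define our $m$ are the marginal values that appear in
\cite[Lemma~4.5]{CE}. They form a subgradient of $\hat f$ at
$\mathbf 1-\alpha$, the point at which \cite{EVW} applies convexity.
What we contribute is the observation that subtracting these weights at
the outset leaves only the union bound to prove. We have not found this
argument in the literature. The theorems and the algorithms themselves
are those of \cite{CE,EVW}.

\section{Symmetric Submodular Multiway Partition}\label{sec:sym}
Let $f\ge0$ be symmetric and submodular. The following algorithm is
from \cite{CE}.
\begin{center}
\fbox{\begin{minipage}{0.85\linewidth}
\textsc{Symmetric-Rounding}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Number the terminals so that $\hat f(\bx_k)=\max_i\hat f(\bx_i)$.
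\item Draw $\theta$ uniformly from $(0,1]$, and set
  $P_i=A(i,\theta)$ for $i<k$.
\item While two of these sets $P_i,P_j$ meet, replace $P_i$ by
  $P_i-P_j$ or $P_j$ by $P_j-P_i$, choosing a move that does not
  increase the cost.
\item Give terminal $k$ the set
  $P_k=R(\theta):=V-\bigcup_{i<k}A(i,\theta)$.
\end{enumerate}
\end{minipage}}
\end{center}

Step~3 is the uncrossing used in \cite{ST,CEalloc}. A suitable move
always exists, because symmetry and submodularity give
\[
f(X)+f(Y)=f(X)+f(V-Y)\ge f(X-Y)+f(X\cup(V-Y))=f(X-Y)+f(Y-X).
\]
Each move makes one pair disjoint and the sets only shrink, so there
are fewer than $k^2$ moves. The moves preserve the union. Since
$\theta>0$, the terminal $s_i$ lies in $A(i,\theta)$ and in no other
$A(j,\theta)$. The output is therefore a feasible partition, and it
remains to bound the cost of its last part.

\begin{lemma}\label{lem:rest}
$\int_0^1 f(R(\theta))\,d\theta\le F(\bx)/2$.
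\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} to the chain of sets $R(\theta)$. We have
$g(R(\theta))=0$, and $m(S)+m(V-S)=f(V)+f(\emptyset)\le c$ for every
$S$. Using symmetry, then (ii) and $g\ge 0$, we get
\[
2f(R(\theta))=f(R(\theta))+f(V-R(\theta))
\le c+g\Big(\bigcup_{i<k}A(i,\theta)\Big)
\le c+\sum_{i=1}^k g(A(i,\theta)).
\]
By \eqref{eq:shift}, the right-hand side integrates to $F(\bx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The parts $P_1,\dots,P_{k-1}$ have expected total cost at most
$\sum_{i<k}\hat f(\bx_i)\le(1-1/k)F(\bx)$. By Lemma~\ref{lem:rest},
$P_k$ adds at most $F(\bx)/2$. Take $\bx$ to be optimal. To remove the
randomness, try each of the at most $nk$ positive values $x(v,i)$ as
the threshold and keep the best partition. Every $\theta\in(0,1]$
gives the same sets as one of these values.
\end{proof}

\section{Submodular Multiway Partition}\label{sec:gen}
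Now let $f\ge0$ be any submodular function. We analyze the
half-rounding of \cite{CE}, with the random choice of terminal
introduced in \cite{EVW}.
\begin{center}
\fbox{\begin{minipage}{0.85\linewidth}
\textsc{Half-Rounding}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Draw $\theta\in(1/2,1]$ and $j\in\{1,\dots,k\}$ uniformly and
  independently.
\item Set $P_j=A(j,\theta)\cup U(\theta)$, and $P_i=A(i,\theta)$ for
  $i\ne j$.
\end{enumerate}
\end{minipage}}
\end{center}
For $\theta>1/2$ the sets $A(i,\theta)$ are disjoint, so the output is
a feasible partition.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Apply Lemma~\ref{lem:split} to the chain of sets $U(\theta)$. As in
\cite[Lemma~2.4]{EVW}, for all but finitely many $\theta\in(1/2,1]$ we
have
\[
P_j=A(j,1-\theta)\cup U(\theta).
\]
The inclusion $\subseteq$ holds because $1-\theta<\theta$. Conversely,
an element $v\in A(j,1-\theta)$ outside $P_j$ has $x(v,i)\ge\theta$ for
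some $i\ne j$. This forces $x(v,j)=1-\theta$, which happens for only
finitely many $\theta$.

Since $g(U(\theta))=0$, property (ii) gives
$g(P_j)\le g(A(j,1-\theta))$ for almost all $\theta$. By
\eqref{eq:shift}, the expected cost is at most
\[
c+\Big(2-\frac2k\Big)\sum_{i=1}^k\int_{1/2}^1 g(A(i,\theta))\,d\theta
+\frac2k\sum_{i=1}^k\int_0^{1/2} g(A(i,\theta))\,d\theta .
\]
Both $c$ and $g$ are non-negative, and both $1$ and $2/k$ are at most
$2-2/k$. So, again by \eqref{eq:shift}, this is at most
$(2-2/k)F(\bx)$. Take $\bx$ to be optimal, and derandomize by trying
every $j$ and every threshold $x(v,i)>1/2$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}
We first deduce the theorem from Lemma~\ref{lem:split}, and then prove
the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $f=m+g$ as in Lemma~\ref{lem:split}, for the chain of sets
$U(\theta)$. Both sides of the inequality are linear in $f$, so it is
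enough to check it for $g$ and for $m$.

\emph{The function $g$.} By (i), the terms $g(\emptyset)$ and
$g(U(\theta))$ are zero. What remains is the integral over
$[0,\delta]$ of $\sum_i g(A(i,\theta))\ge g(A(\theta))$, which holds by
(ii).

\emph{The function $m$.} We show that equality holds. A modular
function is a linear combination of the constant $1$ and the
indicators $S\mapsto\mathbf 1[v\in S]$. For the constant, both sides
equal $k\delta$. For the indicator of $v$, equality reads
\[
\sum_{i=1}^k\min\{x(v,i),\delta\}=\min\{\alpha(v),\delta\}+1-\alpha(v).
\]
A largest of the numbers $x(v,i)$ contributes
$\min\{\alpha(v),\delta\}$ to the left-hand side. Each of the others is
at most $1/2\le\delta$, so they contribute their sum, which is
$1-\alpha(v)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:split}
Order $V$ as $v_1,\dots,v_n$ so that every set in $\mathcal C$ is one
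of the prefixes $V_j=\{v_1,\dots,v_j\}$, $0\le j\le n$. Define
\[
m(S)=f(\emptyset)+\sum_{j:\,v_j\in S}\big(f(V_j)-f(V_{j-1})\big),
\qquad g=f-m .
\]
When $S$ is a prefix the sum telescopes, so $g(S)=0$. For any $S$ and
any $v_j\in S$, submodularity applied to $S\cap V_j$ and $V_{j-1}$
gives $f(V_j)-f(V_{j-1})\le f(S\cap V_j)-f(S\cap V_{j-1})$. Summing
over $v_j\in S$ yields $m(S)\le f(S)$, which proves (i). Finally, $g$
is submodular and non-negative, so
\[
g(X\cup Y)\le g(X)+g(Y)-g(X\cap Y)\le g(X)+g(Y),
\]
and (ii) follows by induction on $r$. \qed

\section{Conclusions and Open Problems}
The proof shows that the slack in Theorem~\ref{thm:main} is exactly
the slack in the union bound for $g$, integrated over $[0,\delta]$. It
also explains the hypothesis $\delta\ge1/2$, which is used only for the
modular part and is already necessary there. If $x(v,1)=x(v,2)=1/2$ and
$\delta<1/2$, then for the indicator of $v$ the two sides are $2\delta$
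and $\delta+1/2$, and the inequality fails.

For fixed $k\ge3$, the ratio $2-2/k$ cannot be improved by a constant
with polynomially many value queries \cite{EVW}. For symmetric
functions the same paper proves a lower bound of $1.268$, and we know
of no improvement on the ratio $1.5-1/k$. Can a splitting of $f$ be
used to analyze rounding schemes with several thresholds? The obstacle
is that their unallocated sets need not form a single chain.

\begin{thebibliography}{9}
\bibitem{BE} R.~Bar-Yehuda and S.~Even. A local-ratio theorem for
approximating the weighted vertex cover problem. \emph{Annals of
Discrete Mathematics} 25, 1985.

\bibitem{CE} C.~Chekuri and A.~Ene. Approximation algorithms for
submodular multiway partition. In \emph{Proc.\ FOCS}, 2011. Numbering
follows the May 2011 version, arXiv:1105.2048.

\bibitem{CEalloc} C.~Chekuri and A.~Ene. Submodular cost allocation
problem and applications. In \emph{Proc.\ ICALP}, 2011.
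arXiv:1105.2040.

\bibitem{Cunningham} W.~H. Cunningham. Decomposition of submodular
functions. \emph{Combinatorica} 3:53--68, 1983.

\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and
certain polyhedra. In \emph{Combinatorial Structures and Their
Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{EVW} A.~Ene, J.~Vondr\'ak and Y.~Wu. Local distribution and
the symmetry gap: Approximability of multiway partitioning problems. In
\emph{Proc.\ SODA}, pages 306--325, 2013. Numbering follows the full
version, arXiv:1503.03905.

\bibitem{Lovasz} L.~Lov\'asz. Submodular functions and convexity. In
\emph{Mathematical Programming: The State of the Art}, pages 235--257.
Springer, 1983.

\bibitem{ST} Z.~Svitkina and \'E.~Tardos. Min-max multiway cut. In
\emph{Proc.\ APPROX}, 2004.

\bibitem{ZNI} L.~Zhao, H.~Nagamochi and T.~Ibaraki. Greedy splitting
algorithms for approximating multiway partition problems.
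\emph{Mathematical Programming} 102:167--183, 2005.
\end{thebibliography}

\end{document}
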